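\documentclass{amsart}
\title{Asymptotics for the number of simple $(4a+1)$-knots of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cB{\mathcal{B}}
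\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\fS{\mathfrak{S}}

\begin{document}
\begin{abstract}
For every $g\ge1$ we prove an asymptotic formula for the number of simple $(4a+1)$-knots whose Alexander polynomial is squarefree of degree $2g$ with coefficients in $[-X,X]$. The count is $\kappa_gX^{2g-1/2}/\log X$, with an explicit constant $\kappa_g>0$ and a relative error $O((\log X)^{-1/2+\epsilon})$. We obtain similar formulas for weighted heights. For almost all of these knots the Alexander polynomial has prime leading coefficient and all its roots on the unit circle. The results are unconditional and answer a question of Miller.
\end{abstract}
\maketitle

\section{Introduction}

A simple $(4a+1)$-knot is an oriented knotted sphere $S^{4a+1}\subset S^{4a+3}$ whose complement has the homotopy groups of a circle in degrees up to $2a$. We fix $a\ge1$. Such knots are classified by algebraic data that do not depend on $a$, and their genus is half the degree of the Alexander polynomial. Only finitely many share a given squarefree Alexander polynomial \cite{BM}. The purpose of this paper is to count them, in every genus.

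\subsection{Questions and Earlier Work}
The following problem was posed by Miller \cite{Miller}.

\begin{question}
Fix $g\ge1$. How many simple $(4a+1)$-knots have a squarefree Alexander polynomial of degree $2g$ and size at most $X$, as $X\to\infty$?
\end{question}

Miller studied $g=1$, where the polynomial is $mt^2+(1-2m)t+m$ with $|m|\le X$. She proved that the total is $o(X^{3/2})$, and that the positive primes $m$ contribute $O(X^{3/2}/\log X)$ and $\gg X^{3/2-\epsilon}$. She also gave heuristics suggesting that these primes dominate. Miller and Xiao \cite{MX} showed that their contribution is asymptotic to $\frac{4\pi}9C_{\rm Art}X^{3/2}/\log X$, where $C_{\rm Art}$ is Artin's constant, and conjectured the same formula for the total. We know of no published asymptotic formula for the total in any genus.

We use the coefficients of the Conway polynomial as coordinates. An Alexander polynomial of degree $2g$ can be written uniquely as
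\[
\Delta_c(t)=\sum_{i=0}^gc_it^{g-i}(t-1)^{2i},\qquad c_0=1,\quad c=(c_1,\dots,c_g)\in\Z^g,\quad c_g\ne0.
\]
For $c\in\R^g$ put
\[
F_c(y)=\sum_{i=0}^g(-1)^ic_iy^{g-i}=\prod_{j=1}^g(y-y_j),\qquad
D(c)=\Delta_c(-1)\Disc F_c=\prod_j(4y_j-1)\prod_{i<j}(y_i-y_j)^2.
\]
Then $\Delta_c=\prod_j(t+y_j(t-1)^2)$. Call $c\in\Z^g$ \emph{admissible} if $c_gD(c)\ne0$, that is, if $\Delta_c$ is squarefree of degree $2g$. Let $N(c)$ be the number of simple $(4a+1)$-knots with Alexander polynomial $\Delta_c$ if $c$ is admissible, and $0$ otherwise. Let $\cU\subset\R^g$ be the open set where the $y_j$ are real, distinct and greater than $1/4$. Its boundary lies in $D=0$. An admissible $c$ lies in $\cU$ exactly when all roots of $\Delta_c$ are on the unit circle.

\subsection{Results}
Fix real numbers $w_1,\dots,w_g\ge1$ and set
\[
\cB=\prod_{i=1}^g[-X^{w_i},X^{w_i}],\qquad Y=X^{w_g},\qquad V=|\cB|\max_{c\in\cB}|D(c)|^{1/2},
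\]
where $|\cB|$ is the volume. Define
\[
\phi_g(p)=\sum_{j=0}^g\frac{(-p)^j}{(p^2-1)(p^4-1)\cdots(p^{2j}-1)},\qquad
C_g=\frac2{\pi^g}\prod_p\frac{\phi_g(p)}{1-1/p}.
\]
The factors are positive and equal to $1+O(p^{-2})$, so $C_g>0$. Our first theorem extends the result of Miller and Xiao to all genera.

\begin{thm}\label{prime}
For every convex set $\Omega\subset\cB$,
\[
\sum_{\substack{c\in\Omega\cap\cU\\ c_g\ \mathrm{prime}}}N(c)=\frac{C_g}{\log Y}\int_{\Omega\cap\cU}\sqrt{D(c)}\,dc+O\left(\frac V{(\log X)^{2-\epsilon}}\right).
\]
\end{thm}

\begin{rem}
Throughout, $X$ is large, $\epsilon>0$ is arbitrary, and implied constants depend only on $g$, the $w_i$ and $\epsilon$. The letters $p$ and $\ell$ denote primes.
\end{rem}

The next two theorems show that all other Alexander polynomials contribute less.

\begin{thm}\label{off circle}
The sum of $N(c)$ over $c\in\cB\setminus\cU$ is $O(V/(\log X)^{2-\epsilon})$.
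\end{thm}

\begin{thm}\label{composite}
The sum of $N(c)$ over $c\in\cB\cap\cU$ with $c_g$ not prime is $O(V/(\log X)^{3/2-\epsilon})$.
\end{thm}

Together these give our main result.

\begin{thm}\label{main}
Let $g\ge1$.
\begin{enumerate}[(i)]
\item For every convex set $\Omega\subset\cB$,
\[
\sum_{c\in\Omega}N(c)=\frac{C_g}{\log Y}\int_{\Omega\cap\cU}\sqrt{D(c)}\,dc+O\left(\frac V{(\log X)^{3/2-\epsilon}}\right).
\]
\item The number of simple $(4a+1)$-knots whose Alexander polynomial is squarefree of degree $2g$, with all coefficients in $[-X,X]$, is
\[
\kappa_g\frac{X^{2g-1/2}}{\log X}\left(1+O\big((\log X)^{-1/2+\epsilon}\big)\right).
\]
\item If instead we require $|c_i|\le X^i$ for all $i$, the number is $\kappa'_gX^{g^2+g/2}/\log X$, with the same relative error.
\end{enumerate}
The positive constants $\kappa_g$ and $\kappa_g'$ are given in \eqref{kappa} and \eqref{kappa prime}.
\end{thm}

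We have $\kappa_1'=\frac{4\pi}9C_{\rm Art}$, as Miller and Xiao predicted. We can also describe a typical knot. If $c\in\cU$, the real Seifert form splits into $g$ planes, one for each of $y_1<\dots<y_g$, and its symmetrization is definite on each plane. The resulting $g$ signs are the Milnor signatures of the knot.

\begin{cor}\label{typical}
In the orderings (ii) and (iii), a proportion $1-O((\log X)^{-1/2+\epsilon})$ of the knots have an irreducible Alexander polynomial with prime leading coefficient and all roots on the unit circle. Each of the $2^g$ patterns of Milnor signatures has limiting proportion $2^{-g}$.
\end{cor}

\begin{rem}
We do not expect the error terms to be sharp. For $g=1$, Miller and Xiao suggest a relative error $O(1/\log X)$, and Miller's heuristics predict a power saving in Theorems~\ref{off circle} and~\ref{composite}. We prove neither.
\end{rem}

\subsection{Methods}
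Section~\ref{arithmetic} counts Seifert matrices by a product of local densities. This is a mass formula of Siegel's type, like those of Gekeler \cite{Gekeler} and of Achter, Altu\u g, Garcia and Gordon \cite{AAGG} for abelian varieties. A theorem of Cluckers, Glazer and Hendel \cite{CGH} controls the factors at bad primes.

To bound the number of knots when $c_g$ is composite, we show that an ideal class above a prime $p\mid c_g$ has large order. The use of these classes is Miller's idea. Comparing norms shows that the order is $\gg\log X/\log p$, but this still allows products of two primes to contribute as much as the main term. In Section~\ref{interpolation} we gain a further factor of almost $\sqrt{\log X}$ for most $c$. The closest precedent is Diao's recent theorem \cite{Diao} that the fundamental solution of Pell's equation satisfies $\log\varepsilon_D\gg(\log D)^{3/2}/\sqrt{\log\log D}$ for almost all $D$. That proof uses the determinant method, which goes back to Bombieri and Pila \cite{BP}. Like Diao, we use auxiliary equations that are linear in the unknown and of high degree in the parameter. We construct $2g-1$ of them at once, by interpolating short vectors of dual lattices.

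\section{From knots to class groups}\label{arithmetic}

\subsection{Preliminaries on Seifert lattices}
Let $J$ be the standard symplectic matrix and $G=\Sp_{2g}$. The matrices $P$ with $P-P^T=J$ form an affine space $\cS$ over $\Z$ of dimension $2g^2+g$, on which $G$ acts by congruence.

\begin{defn}
A \emph{Seifert lattice} over a ring $A$ is a free $A$-module $\Lambda$ of rank $2g$, with a perfect alternating form and an endomorphism $x$ such that $\langle xu,v\rangle=\langle u,(1-x)v\rangle$.
\end{defn}

If $A$ is $\Z$ or a local ring, $P\mapsto(A^{2g},J,J^{-1}P)$ identifies the $G(A)$-orbits on $\cS(A)$ with isomorphism classes of Seifert lattices. The characteristic polynomial of $J^{-1}P$ is invariant under $x\mapsto1-x$, so it has the form
\[
f_c(x)=\sum_{i=0}^gc_i(x^2-x)^{g-i}=\prod_j(x^2-x+y_j).
\]
We call $c$ the \emph{type} of the lattice, and write $\Phi:\cS\to\A^g$ for the morphism $P\mapsto c$. We have $\det(tP-P^T)=\Delta_c(t)$ and $\Disc f_c=\pm D(c)\Disc F_c$. We use the classification of simple knots in the following form.

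\begin{thm}[Levine \cite{Levine}, Trotter \cite{Trotter}]\label{classification}
Let $c$ be admissible. Simple $(4a+1)$-knots with Alexander polynomial $\Delta_c$ correspond bijectively to $S$-equivalence classes of Seifert lattices of type $c$ over $\Z$. Two such lattices are $S$-equivalent if and only if some isomorphism $\Lambda\otimes\Q\to\Lambda'\otimes\Q$ of Seifert lattices carries $\Lambda[x^{-1},(1-x)^{-1}]$ onto $\Lambda'[x^{-1},(1-x)^{-1}]$. If $c_g$ is prime, $S$-equivalent lattices are isomorphic.
\end{thm}

Thus, if $\widetilde N(c)$ is the number of isomorphism classes of Seifert lattices of type $c$ over $\Z$, then $N(c)\le\widetilde N(c)$, with equality when $c_g$ is prime.

Let $\cO=\Z[x]/(f_c)$, with the involution $\bar x=1-x$. It has basis $1,x$ over the fixed ring $\cO_0=\Z[y]/(F_c)$, where $y=x\bar x$. Let $\det(u,v)\in\cO_0$ be the determinant in this basis, and let $\mu:\cO_0\to\Z$ be the coefficient of $y^{g-1}$.

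\begin{lemma}\label{forms}
The forms making $\cO\otimes A$ a Seifert lattice are $\mu(\beta\det(u,v))$, with $\beta\in(\cO_0\otimes A)^\times$ uniquely determined. Pulling back by a unit $\alpha$ multiplies $\beta$ by $\alpha\bar\alpha$.
\end{lemma}
\begin{proof}
Compatibility with $x$ means that $\langle u,v\rangle=\langle1,\bar uv\rangle$. The form is then alternating exactly when $\langle1,\cdot\rangle$ kills all norms $u\bar u$. These span $\cO_0\otimes A$, since $b=(1+bx)(1+b\bar x)-1-b^2x\bar x$. So the form is a linear functional of the $x$-coefficient of $\bar uv$, which is $\det(u,v)$. Finally, $\mu$ freely generates the dual of $\cO_0$ as an $\cO_0$-module, and perfection means that $\beta$ is a unit.
\end{proof}

For admissible $c$, put $K=\cO\otimes\Q$ and $K_0=\cO_0\otimes\Q$. Let $T$ be the $g$-dimensional torus over $\Q$ given by $u\bar u=1$ in $K$. Over a field $A\supset\Q$, a Seifert lattice of type $c$ is free of rank one over $K\otimes A$. Its automorphism group is therefore $T(A)$, and it is classified by $\beta\in(K_0\otimes A)^\times$ modulo norms. The finite adelic group $T(\A_f)$ acts on the integral Seifert lattices in a given rational one.

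Suppose $p\mid c_g$. Modulo $p$ we have $f_c\equiv x^r(x-1)^rf^*$, with $r\ge1$ and $f^*(0)f^*(1)\not\equiv0$. Let $e_0,e_1,e_*\in\cO\otimes\Z_p$ be the corresponding idempotents. Since $\bar e_0=e_1$, we may define
\[
\varpi_p=pe_0+p^{-1}e_1+e_*\in T(\Q_p)\subset T(\A_f).
\]
For $g=1$ this gives the class called $\mathfrak g_p$ in \cite{Miller}.

\begin{lemma}\label{move}
The lattices $\Lambda$ and $\varpi_p\Lambda$ are $S$-equivalent.
\end{lemma}
\begin{proof}
They agree away from $p$. At $p$, inverting $x(1-x)$ turns both into $(e_0+e_1)(\Lambda\otimes\Q_p)\oplus e_*(\Lambda\otimes\Z_p)$.
\end{proof}

\subsection{Local densities}
Let $\gamma_p=|G(\F_p)|p^{-2g^2-g}=\prod_{i\le g}(1-p^{-2i})$. For $c\in\Z^g$ and $j\ge1$ define
\[
\nu_{p,j}(c)=\frac{\#\{P\in\cS(\Z/p^j):\Phi(P)=c\}}{\gamma_p\,p^{2g^2j}},\qquad
\nu_p^{\rm cyc}(c)=\frac{p^g\,|(\cO_0/p)^\times|}{|(\cO/p)^\times|}=1+O(1/p).
\]
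Call a Seifert lattice over $\Z_p$ or $\Z/p^j$ \emph{cyclic} if one element generates it as an $\cO\otimes\Z_p$-module. This depends only on its reduction modulo $p$, and is automatic if $p\nmid D(c)$.

\begin{lemma}\label{densities}
\begin{enumerate}[(i)]
\item The cyclic $P$ contribute exactly $\nu_p^{\rm cyc}(c)$ to $\nu_{p,j}(c)$.
\item We have $\nu_{p,j}(c)=1+O(1/p)$, uniformly in $p$, $j$ and $c$.
\item There is an integer $j_0=j_0(g)$ such that, if $D(c)\ne0$, then $\nu_{p,j}(c)$ has a constant value $\nu_p(c)$ for $j\ge j_0(1+v_p(D(c)))$.
\item The mean of $\nu_{p,j}(c)$ over the classes $c\bmod p^j$ with $p\nmid c_g$ is $\phi_g(p)/(1-1/p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $A=\Z/p^j$. A cyclic $P$ together with a generator is the same as a form from Lemma~\ref{forms} together with an isometry from $\cO\otimes A$ to $(A^{2g},J)$. So there are $|G(A)|\,|(\cO_0\otimes A)^\times|/|(\cO\otimes A)^\times|$ cyclic $P$.

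(ii) We use \cite[Theorem A]{CGH}. It concerns a dominant morphism $\varphi$ between finite type $\Z$-schemes that are smooth and geometrically irreducible over $\Q$. If $\varphi_\Q$ is flat of relative dimension $d$ and its fibres have rational singularities, then
\[
p^{-jd}\#\varphi^{-1}(c\bmod p^j)=p^{-d}\#\varphi^{-1}(c\bmod p)+O(1/p)
\]
uniformly in $p,j,c$. Over $\Q$, the map $P\mapsto J^{-1}P-\frac12$ identifies $\Phi$ with the adjoint quotient of $\mathfrak{sp}_{2g}$. This is flat, with geometrically irreducible fibres of dimension $2g^2$ that have rational singularities (Kostant \cite{Kostant} and Hesselink \cite{Hesselink}; see \cite[\S1.4.4]{AA}). So it suffices to treat $j=1$.

Every geometric fibre contains cyclic elements by Lemma~\ref{forms}. Its noncyclic locus therefore has dimension less than $2g^2$ in characteristic $0$, and so, by constructibility, in all large characteristics. This locus has bounded degree, hence $O(p^{2g^2-1})$ points over $\F_p$. Now apply (i).

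(iii) Over $\Q$, $\Phi$ is smooth above $D\ne0$. By the Nullstellensatz, the maximal minors of its Jacobian generate an ideal of $\Z[\cS]$ containing $n_0(D\circ\Phi)^{n_1}$, for some positive integers $n_0,n_1$. By Hensel's lemma, $\nu_{p,j}(c)$ is constant for $j>2v_p(n_0D(c)^{n_1})$.

(iv) We have $c_g=\det P$. The substitution $J^{-1}P=(1-t)^{-1}$ matches the invertible $P\in\cS(\F_p)$ with the $t\in G(\F_p)$ having no eigenvalue $1$. So we must show that the proportion $\theta_g$ of such $t$ is $\phi_g(p)$. This is a formula of Rudvalis and Shinoda \cite{RS}, whose proof is short. By Steinberg's theorem \cite{Steinberg}, the proportion of unipotent elements in $\Sp_{2i}(\F_p)$ is $u_i=p^{-i}/\prod_{k\le i}(1-p^{-2k})$. Splitting off the generalized $1$-eigenspace gives $\sum_iu_i\theta_{g-i}=1$. Euler's two $q$-series identities give
\[
\Big(\sum_{i\ge0}u_is^i\Big)^{-1}=\prod_{k\ge1}(1-sp^{1-2k})=\sum_{i\ge0}\frac{(-ps)^i}{(p^2-1)\cdots(p^{2i}-1)}.
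\]
Dividing by $1-s$ and comparing coefficients gives $\theta_g=\phi_g(p)$.
\end{proof}

\subsection{Relationship between lattices, class groups, and densities}
Let $c$ be admissible. Choose a root $x_j$ of each $x^2-x+y_j$. The Galois group of $f_c$ lies in the group $W=\{\pm1\}^g\rtimes S_g$ that permutes the $x_j$ and exchanges $x_j$ with $1-x_j$. The functions $t_j=u(x_j)$ are coordinates on $T$ over $\overline\Q$. Put
\[
\fd=\prod_j(2x_j-1)\prod_{i<j}(y_i-y_j),\qquad \eta_T=\frac1\fd\bigwedge_j\frac{dt_j}{t_j}.
\]
Then $\fd^2=\pm D(c)$. The form $\eta_T$ is defined over $\Q$, since $W$ acts on $\fd$ and on the wedge product by the same sign. We give $T(\Q_p)$ and $T(\R)$ the measures $|\eta_T|$.

\begin{lemma}\label{local mass}
We have $\nu_p(c)=\sum_{\Lambda_p}\vol(\Aut\Lambda_p)^{-1}$, summed over the isomorphism classes of Seifert lattices of type $c$ over $\Z_p$. The cyclic classes contribute $\nu_p^{\rm cyc}(c)$.
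\end{lemma}
\begin{proof}
The lattice $\mathfrak{sp}_{2g}(\Z)$ is both the Lie algebra of $G$ and the translation lattice of $J^{-1}\cS(\Z)$. It defines volume forms $\eta_G$ and $\eta_\cS$, and $\vol G(\Z_p)=\gamma_p$. The fibre of $\cS(\Z_p)$ above $c$ has volume $\gamma_p\nu_p(c)$ for the form $\eta_\cS/dc$.

We claim that $\eta_\cS/dc=\pm\eta_G/\eta_T$ on the fibre $G/T$. Both sides are invariant, so we may check this over $\overline\Q$, at the point where $J^{-1}P$ is diagonal with entries $x_j$ and $1-x_j$. There the differential of the orbit map scales the root spaces by factors whose product is $\pm\fd^2$. The Jacobian of $(x_j)\mapsto c$ is $\pm\fd$, and the claim follows. The orbit belonging to $\Lambda_p$ therefore has volume $\gamma_p/\vol(\Aut\Lambda_p)$. Sum over all orbits, or over the cyclic ones.
\end{proof}

Let $L(s,c)=\zeta_K(s)/\zeta_{K_0}(s)$. Write $L^*$ for its leading coefficient at $s=1$, and $L_p$ for its Euler factor at $p$ evaluated at $s=1$. If $p\nmid D(c)$, then $\cO\otimes\Z_p$ is \'etale and every unit of $\cO_0\otimes\Z_p$ is a norm. In that case there is a single class $\Lambda_p$, and $\nu_p(c)=L_p$.

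A \emph{genus of lattices} $\cG$ consists of all Seifert lattices isomorphic to a given $\Lambda$ over $\R$ and over every $\Z_p$. By the Hasse norm theorem, these are isomorphic over $\Q$. Hence the isomorphism classes in $\cG$ form a torsor under
\[
\Cl(\cG)=T(\A_f)/T(\Q)U,\qquad U=\prod_pU_p,\quad U_p=\Aut(\Lambda\otimes\Z_p).
\]
Let $\Gamma=T(\Q)\cap U$ and $\Log u=(\log|u(x_j)|)_j\in\R^g$. Let $\Reg\cG$ be the covolume of $\Log\Gamma$ in its span, or $1$ if $\Gamma$ is finite. The theorems of Northcott and Minkowski give $\Reg\cG\gg1$. Put
\[
\mass\cG=L^*\prod_{p\mid D(c)}\frac1{L_p\vol U_p},\qquad \fS(c)=L^*\prod_{p\mid D(c)}\frac{\nu_p(c)}{L_p}.
\]

\begin{prop}\label{mass}
\begin{enumerate}[(i)]
\item We have $\sum_\cG\mass\cG\le2^g\fS(c)$ and $|\Cl(\cG)|\asymp|D(c)|^{1/2}\mass\cG/\Reg\cG$. In particular, $N(c)\ll|D(c)|^{1/2}\fS(c)$.
\item If $c\in\cU$ and $K$ is a field whose only roots of unity are $\pm1$, then $\widetilde N(c)=2\pi^{-g}\sqrt{D(c)}\,\fS(c)$.
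\end{enumerate}
\end{prop}
\begin{proof}
A genus is determined by its local classes, and there are at most $2^g$ classes over $\R$. So Lemma~\ref{local mass} gives the first inequality.

The torus $T$ is a product of restrictions of scalars of one-dimensional tori. By Ono \cite{Ono}, its Tamagawa number is $2^b$, where $b$ is the number of factors of $K_0$ above which $K$ is a field. Unwinding the definition of the Tamagawa measure, this says
\[
|\Cl(\cG)|\vol(T(\R)^1/\Gamma)=2^b\mass\cG,
\]
where $T(\R)^1$ is the subgroup on which all rational characters have absolute value $1$. The torsion of $\Gamma$ is bounded, so the volume is $\asymp|D(c)|^{-1/2}\Reg\cG$. This proves (i).

In (ii) we have $b=1$, $T(\R)=(S^1)^g$ and $\Gamma=\{\pm1\}$. Thus $|\Cl(\cG)|=4(2\pi)^{-g}\sqrt{D(c)}\mass\cG$. By class field theory, a collection of local classes comes from a genus exactly when the product of the norm residue symbols of its invariants $\beta$ is $1$. For each choice at the finite places, this holds for half of the $2^g$ real classes. So $\sum_\cG\mass\cG=2^{g-1}\fS(c)$, and (ii) follows.
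\end{proof}

For $p\mid c_g$, let $k_p(\cG)$ be the order of $\varpi_p$ in $\Cl(\cG)$. Lemma~\ref{move} and Proposition~\ref{mass} give
\begin{equation}\label{basic}
N(c)\le\sum_\cG\frac{|\Cl(\cG)|}{k_p(\cG)}\ll|D(c)|^{1/2}\sum_\cG\frac{\mass\cG}{k_p(\cG)\Reg\cG}.
\end{equation}

\section{Generic Alexander polynomials}

From now on we write
\[
\cL=\log X,\qquad\cL_2=\log\log X,\qquad z=\exp(\cL_2^2),\qquad\delta=1/(36g^2).
\]
Let $P(z)$ be the product of the primes up to $z$, and $\omega(n)$ the number of prime factors of $n$. Since $\sum_{p\le z}1/p\ll\log\cL_2$, we have for any fixed $C$
\begin{equation}\label{tails}
\sum_{n\mid P(z)}\frac{C^{\omega(n)}}n\ll\cL^\epsilon,\qquad
\sum_{\substack{n\mid P(z)\\ \omega(n)\ge\cL_2}}\frac{C^{\omega(n)}}n\le\sum_{r\ge\cL_2}\frac{O(\log\cL_2)^r}{r!}\ll\cL^{-5}.
\end{equation}

\begin{defn}
An admissible $c\in\cB$ is \emph{generic} if:
\begin{enumerate}
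\item[(G1)] the Galois group of $f_c$ is $W$, so that $K$ is a field;
\item[(G2)] every element of $K\setminus\Q$ has absolute logarithmic Weil height at least $\delta\cL$;
\item[(G3)] $|\fS(c)-\prod_{p\le z}\nu_p(c)|\le\cL^{-4}$;
\item[(G4)] at most $\cL_2$ primes $p\le z$ divide $D(c)$, and each has $p^{v_p(D(c))}\le z^{2g}$.
\end{enumerate}
\end{defn}

By Lemma~\ref{densities}(ii) and \eqref{tails}, condition (G3) implies $\fS(c)\ll\cL^\epsilon$. The goal of this section is the following reduction.

\begin{prop}\label{generic}
There are $O(|\cB|\cL^{-5})$ integer points of $\cB$ that are not generic. They contribute $O(V\cL^{-4})$ to $\sum N(c)$.
\end{prop}

\subsection{Galois groups and heights}
For $p\nmid D(c)$, Frobenius at $p$ defines a conjugacy class of $W$, which depends only on $c\bmod p$.

\begin{lemma}\label{sieve}
Let $M\le X^{O(1)}$ be a positive integer, and choose a conjugacy class $\mathcal C_p\subset W$ for each $p\nmid M$. For all but $O(|\cB|X^{-1/3})$ integer points $c\in\cB$, some $p\nmid MD(c)$ has Frobenius class $\mathcal C_p$.
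\end{lemma}
\begin{proof}
The map $(x_j)\mapsto c$ is a geometrically irreducible Galois cover with group $W$, \'etale above $D\ne0$. By the Chebotarev theorem over finite fields, each class occurs for $\gg p^g$ residues $c\bmod p$ once $p$ is large. Cover $\cB$ by cubes of side $X$, and apply the large sieve \cite[Chapter 12]{Serre} with the primes $p\le X^{1/2}$ not dividing $M$. The surviving proportion is $O(\cL X^{-1/2})$.
\end{proof}

\begin{lemma}\label{G12}
All but $O(|\cB|X^{-1/6})$ integer points of $\cB$ are admissible and satisfy (G1) and (G2).
\end{lemma}
\begin{proof}
A proper subgroup of a finite group misses some conjugacy class. So Lemma~\ref{sieve}, with constant $\mathcal C_p$, handles both $D(c)\ne0$ and (G1). There are $O(|\cB|/X)$ points with $c_g=0$.

Suppose (G1) holds but $\alpha\in K$ violates (G2). Its minimal polynomial $\psi\in\Z[x]$ has coefficients $O(X^{2g\delta})$, so there are $O(X^{1/6})$ choices for $\psi$. The group $W$ acts on the roots of $\psi$ as on $W/W'$, for one of $O(1)$ proper subgroups $W'$. Fix $\psi$ and $W'$, and let $M$ be the absolute value of the product of the discriminant and leading coefficient of $\psi$. If $\psi$ has a root modulo $p$, let $\mathcal C_p$ be a class missing $W'$. Otherwise let $\mathcal C_p=\{1\}$. No $p\nmid MD(c)$ has Frobenius class $\mathcal C_p$, so there are $O(|\cB|X^{-1/3})$ choices for $c$.
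\end{proof}

\subsection{Truncating the Euler product}
Let $\mathcal F$ be the set of admissible $c\in\cB$ satisfying (G1). For $c\in\mathcal F$, the series $L(s,c)=\sum\lambda_c(n)n^{-s}$ is the Artin $L$-function of the $g$-dimensional reflection representation $\rho_c$ of $W$. This representation is irreducible, self-dual, and induced from a quadratic character over $K_0$. Its conductor is $X^{O(1)}$. The next lemma is a large sieve inequality of the kind introduced by Duke and Kowalski \cite{DK}.

\begin{lemma}\label{large sieve}
If $Q\ge2$ and the $\beta_n$ are supported on squarefree $n\le Q$, then
\[
\sum_{c\in\mathcal F}\Big|\sum_n\beta_n\lambda_c(n)\Big|^2\ll|\cB|\left(X^{-1/3}Q(\log Q)^{g^2}+X^{O(1)}Q^{3/4}\right)\sum_n|\beta_n|^2.
\]
\end{lemma}
\begin{proof}
By duality and positivity, it suffices to bound $\sum_{c'\in\mathcal F}|E(c,c')|$ for each $c$, where $E(c,c')$ is the sum of $\lambda_c(n)\lambda_{c'}(n)e^{-n/Q}$ over squarefree $n$. Since $|\lambda_c(p)|\le g$, we always have $E(c,c')\ll Q(\log Q)^{g^2}$.

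There are $O(|\cB|X^{-1/3})$ points $c'$ with $\rho_{c'}\cong\rho_c$. To see this, apply Lemma~\ref{sieve} with $M=|D(c)|$, taking $\mathcal C_p=\{-1\}$ if $\lambda_c(p)=g$ and $\mathcal C_p=\{1\}$ otherwise.

For the other $c'$, Mackey's formula writes $\rho_c\otimes\rho_{c'}$ as a sum of representations induced from characters, and none of these characters is trivial. So its $L$-function is a product of entire Hecke $L$-functions. The Dirichlet series belonging to $E(c,c')$ is this $L$-function times an Euler product that is holomorphic and bounded by $X^{O(1)}$ for $\Re s\ge3/4$. Mellin inversion and the convexity bound give $E(c,c')\ll X^{O(1)}Q^{3/4}$.
\end{proof}

\begin{lemma}\label{G3}
Condition (G3) holds for all but $O(|\cB|X^{-1/6})$ points of $\mathcal F$.
\end{lemma}
\begin{proof}
The convexity bound and Cauchy's estimate give $L'(s,c)\ll\cL^{O(1)}$ for $1\le s\le2$. Fix $B\ge6$ so large that $L(1,c)=L(\sigma,c)+O(\cL^{-5})$ for $\sigma=1+\cL^{-B}$. Put $z_1=\exp(\cL^{B+1})$. It suffices to prove
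\begin{equation}\label{prime sum}
\sum_{z<p\le z_1}\lambda_c(p)p^{-\sigma}\ll\cL^{-5}.
\end{equation}
Indeed, in $\log L(\sigma,c)$ the primes above $z_1$ contribute $O(\cL^Be^{-\cL})$, and higher powers of primes above $z$ contribute $O(1/z)$. Replacing $\sigma$ by $1$ at the primes up to $z$ costs $O(\cL^{-B}\log z)$. So \eqref{prime sum} gives $L(1,c)=\prod_{p\le z}L_p+O(\cL^{-5+\epsilon})$. The factors $\nu_p/L_p$ with $p\mid D(c)$ and $p>z$ have product $1+O(\cL/z)$, and (G3) follows from \eqref{tails}.

Cut $(z,z_1]$ into $O(\cL^{B+7})$ intervals whose endpoints have ratio at most $1+\cL^{-6}$. Each contributes $O(\cL^{-6})$ to the sum in \eqref{prime sum}. Call an interval \emph{large} for $c$ if its contribution exceeds $\cL^{-B-12}$ in absolute value. Then \eqref{prime sum} holds unless at least $k=\lceil\cL/\cL_2^{3/2}\rceil$ intervals are large.

Fix $k$ intervals. The product of their contributions is $\sum\beta_n\lambda_c(n)$, where $0\le\beta_n\le1/n$ and $n$ is a squarefree number in $[Q/2,Q]$, for some $Q$ with $z^k\le Q\le z_1^k$. Thus $Q$ exceeds every fixed power of $X$, while $\log Q\le\cL^{O(1)}$. By Lemma~\ref{large sieve}, all $k$ intervals are large for at most $|\cB|X^{-1/3}\cL^{O(k)}$ points $c$. There are $\cL^{O(k)}$ choices of the intervals, and $\cL^{O(k)}=X^{o(1)}$.
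\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
For any admissible $c\in\cB$, the number $L^*$ is a product of residues of Dedekind zeta functions and values of Hecke $L$-functions at $1$, of bounded degree and conductor $X^{O(1)}$. So $L^*\ll X^\epsilon$, and Lemma~\ref{densities}(ii) gives $\fS(c)\ll X^\epsilon$. By Proposition~\ref{mass}(i), the exceptions in Lemmas~\ref{G12} and~\ref{G3} contribute $O(VX^{-1/7})$.

It remains to show that (G4) fails for $O(|\cB|\cL^{-5})$ points, since (G3) gives $\fS(c)\ll\cL^\epsilon$. As a polynomial in $c_g$, $D(c)$ has degree $g$ and leading coefficient $\pm(4g)^g$. So $p^j\mid D(c)$ for a proportion $O(p^{-j/g})$ of the residues $c_g\bmod p^j$, and for a proportion $O(1/p)$ when $j=1$. Taking $p^j$ to be the least power above $z^{2g}$ and summing over $p\le z$, we see that the second part of (G4) fails for a proportion $O(1/z)$. If the first part fails, $D(c)$ is divisible by some $n\mid P(z)$ with $\omega(n)=\lceil\cL_2\rceil$. Such $n$ are less than $Y$, so \eqref{tails} bounds this proportion by $O(\cL^{-5})$.
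\end{proof}

\section{Proof of Theorem~\ref{prime} by Averaging Densities}

For $p\le z$ let $j_p=j_0(1+\lfloor2g\log z/\log p\rfloor)$ and $\tau_p(c)=\nu_{p,j_p}(c)-1$. Then $p^{j_p}\le z^{O(1)}$ and $\tau_p\ll1/p$. Put
\[
\fS_z(c)=\prod_{p\le z}(1+\tau_p(c))=\sum_{n\mid P(z)}\tau_n(c),\qquad\tau_n=\prod_{p\mid n}\tau_p.
\]
For all $c$ we have $\fS_z(c)\ll\cL^\epsilon$. For generic $c$, conditions (G3) and (G4) and Lemma~\ref{densities}(iii) give $\fS(c)=\fS_z(c)+O(\cL^{-4})$. Also (G2) rules out roots of unity other than $\pm1$. Let $\Psi$ be $\sqrt D$ on $\cU$ and $0$ elsewhere. By Theorem~\ref{classification} and Propositions~\ref{mass}(ii) and~\ref{generic}, the sum we want is
\begin{equation}\label{reduced}
\frac2{\pi^g}\sum_{\substack{c\in\Omega\cap\Z^g\\ c_g\ \mathrm{prime}}}\Psi(c)\fS_z(c)+O(V\cL^{-4}).
\end{equation}

Cut each side of $\cB$ into $\lceil\cL^5\rceil$ equal parts. On each of the resulting boxes, the polynomial $D$ varies by $O(\cL^{-5}\max_\cB|D|)$. Since $D$ vanishes on the boundary of $\cU$, the function $\Psi$ varies by $O(\cL^{-5/2}\max_\cB|D|^{1/2})$. A proportion $O(\cL^{-5})$ of the boxes meet the boundary of the convex set $\Omega$ or the slab $|c_g|\le Y\cL^{-5}$, and these can be discarded. It therefore suffices to show, for each remaining box $\cB'$ on which $c_g>0$, that
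\begin{equation}\label{box}
\sum_{\substack{c\in\cB'\cap\Z^g\\ c_g\ \mathrm{prime}}}\fS_z(c)=\prod_p\frac{\phi_g(p)}{1-1/p}\int_{\cB'}\frac{dc}{\log c_g}+O(|\cB'|\cL^{-4}).
\end{equation}
Indeed, on such a box $1/\log c_g=1/\log Y+O(\cL_2/\cL^2)$.

We use the prime number theorem for progressions, together with the theorems of Page and Siegel \cite[Chapters 14, 20, 21]{Davenport}. For $q\le\exp(\sqrt\cL)$, the primes in any subinterval of $[2,Y]$ have the expected distribution in reduced classes modulo $q$, with error $O(Y\exp(-\eta\sqrt\cL))$ for some fixed $\eta>0$. The only possible exceptions are the multiples $q$ of one modulus $q^*$. This modulus is the conductor of a real character, and $q^*\gg\cL^{20}$.

The function $\tau_n$ is periodic modulo $q_n=\prod_{p\mid n}p^{j_p}$ and bounded by $C^{\omega(n)}/n$. By \eqref{tails}, the terms with $\omega(n)\ge\cL_2$ contribute $O(\cL^{-5})$ to $\fS_z(c)$. So do the terms with $q^*\mid q_n$, because then $n$ is divisible by the radical of $q^*$, which is at least $q^*/4$. For all other $n$ we have $q_n\le\exp(O(\cL_2^3))$. Splitting into residue classes modulo $q_n$ and using Lemma~\ref{densities}(iv) gives
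\[
\sum_{\substack{c\in\cB'\cap\Z^g\\ c_g\ \mathrm{prime}}}\tau_n(c)=\prod_{p\mid n}\left(\frac{\phi_g(p)}{1-1/p}-1\right)\int_{\cB'}\frac{dc}{\log c_g}+O\left(\frac{C^{\omega(n)}}n|\cB'|\cL^{-5}\right).
\]
Sum over these $n$, and restore the omitted $n$ to the main term by the same bounds as before. The primes above $z$ change the Euler product by $O(1/z)$. This proves \eqref{box}, and the theorem follows from \eqref{reduced}.\qed

\section{Proof of Theorem~\ref{off circle}}

For $|m|\ge2$ let $p(m)$ be the least prime factor of $m$. For $2\le t\le Y$, the upper bound sieve shows that $O(Y/\log t)$ integers $m\in[2,Y]$ have $p(m)>t$. Integrating against $dt/t$ gives
\begin{equation}\label{least prime}
\sum_{2\le|m|\le Y}\log p(m)\ll Y\cL_2.
\end{equation}

By Proposition~\ref{generic} we may assume that $c$ is generic. We may also assume $|c_g|\ge2$, since the generic points with $c_g=\pm1$ contribute $O(V\cL^\epsilon/X)$. Let $p=p(c_g)$, and let $\cG$ be a genus of lattices. We bound a regulator from below by means of heights, in the manner of \cite{Silverman}.

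The torus $T$ is anisotropic over $\Q$, and $T(\R)$ is not compact because $c\notin\cU$. So $\Gamma$ has rank $r\ge1$. Consider the vectors
\[
(\Log u,\ j\log p)\in\R^{g+1},\qquad j\in\Z,\quad u\in T(\Q)\cap\varpi_p^jU.
\]
The exponents $j$ that occur are the multiples of $k_p(\cG)$. The vectors therefore form a lattice of rank $r+1$ and covolume $k_p(\cG)\Reg\cG\cdot\log p$. The height of $u$ is at most a constant times the length of its vector. If that vector is nonzero, then $u\ne\pm1$, so $u\notin\Q$, and the length is $\gg\cL$ by (G2). Minkowski's theorem gives
\[
k_p(\cG)\Reg\cG\cdot\log p\gg\cL^{r+1}\ge\cL^2.
\]
Hence \eqref{basic} gives $N(c)\ll|D(c)|^{1/2}\cL^{-2+\epsilon}\log p(c_g)$. Summing with \eqref{least prime} proves the theorem.\qed

\section{Proof of Theorem~\ref{composite} by Interpolation}\label{interpolation}

For $c\in\cU$ the regulator is $1$, and the whole saving must come from the order of $\varpi_p$. Write $\cO_K$ for the ring of integers of $K$, and put
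\[
R=\cL^{3/2}/\cL_2^3,\qquad H=\lceil\exp(\cL_2^3)\rceil.
\]

\begin{defn}
Let $k\ge1$. A generic $c\in\cU$ is \emph{$(p,k)$-special} if $p\mid c_g$ and there are $u\in K$ and a positive integer $d\le X^{\delta/4}$ with
\[
u\bar u=1,\qquad u\cO_K=\varpi_p^k\cO_K,\qquad du\in\varpi_p^k\cO.
\]
\end{defn}

\begin{prop}\label{key}
If $p\le Y^{1/2}$ and $k\log p\le R$, then there are $O(|\cB|p^{-1}\cL^{-5})$ points of $\cB$ that are $(p,k)$-special.
\end{prop}

We will show that, as $c_g$ runs through a short progression, the elements $u^2$ are values of one rational function. That function has a pole, and the following lemma shows that it is rarely integral away from $p$.

\begin{lemma}\label{units}
Let $\psi\in\Z[h]$ be primitive, of degree $d$ with $1\le d\le\cL$. Let $\mathcal P$ be a set of at most $\cL^3$ primes. There are $O(H\cL^{-5})$ integers $h\in[1,H]$ for which $\psi(h)$ is nonzero and has all its prime factors in $\mathcal P$.
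\end{lemma}
\begin{proof}
Discard the $O(\cL\sqrt H)$ integers within $\sqrt H$ of a complex root of $\psi$. The others satisfy $|\psi(h)|\ge H^{d/2}$.

For each $\ell\in\mathcal P$ there are $\alpha_{1,\ell},\dots,\alpha_{d,\ell}\in\Z_\ell$ such that
\[
v_\ell(\psi(h))\le\sum_{j=1}^dv_\ell(h-\alpha_{j,\ell})\qquad(h\in\Z).
\]
Indeed, by Gauss's lemma $v_\ell(\psi(h))$ is the sum of $v_\ell(h-\alpha)$ over the integral roots $\alpha\in\overline\Q_\ell$ of $\psi$. Replacing each $\alpha$ by a nearest point of $\Z_\ell$ does not decrease this sum, and we can pad the list arbitrarily.

So each $h$ that we count satisfies $\prod_{\ell\in\mathcal P}\ell^{v_\ell(h-\alpha_{j,\ell})}\ge\sqrt H$ for some $j$. Fix $j$. Some factor of this product exceeds $\cL^{10}$ for $O(\cL^3\cdot H\cL^{-10})$ values of $h$. For the other $h$, some subproduct $r$ lies in $[\sqrt H,\cL^{10}\sqrt H]$. It has no prime factor above $\cL^{10}$, and it determines $h$ modulo $r$. With $\sigma=1/(10\cL_2)$, Rankin's trick bounds the number of these $h$ by
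\[
\sum_r\frac{2H}r\le2H^{1-\sigma/2}\prod_{\ell\le\cL^{10}}(1-\ell^{\sigma-1})^{-1}\ll H\exp(-\cL_2^2/20)\,\cL_2^{O(1)}.
\]
Summing over the at most $\cL$ values of $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Fix $c_1,\dots,c_{g-1}$. Write $m=c_g$, $f_m=f_c$ and $n=2g$. We must show that $O(Yp^{-1}\cL^{-5})$ values of $m$ are special. For every $m$ we identify $\R[x]/(f_m)$ with $\R^n$ by the basis $1,x,\dots,x^{n-1}$.

\medskip
\emph{Step 1: Short progressions.}
Consider the quadratic form $\|v\|_m^2=\tr(v\bar v)$ on $\R^n$. Its coefficients involve only the traces of $x^i$ with $i<2n$. By Newton's identities, they have degree at most $1$ in $m$. So the real $m$ for which the form is positive definite make up an interval. This interval contains all $m$ with $c\in\cU$, since for those $\|v\|_m^2$ is the sum of $|v|^2$ over the roots of $f_m$.

Discard the $O(Y^{3/4}/p)$ multiples of $p$ within $Y^{3/4}$ of an endpoint of the interval. If $m,m'$ are remaining points of it and $|m-m'|\le Y^{3/4}$, then
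\begin{equation}\label{comparable}
\|v\|_{m'}^2=2\|v\|_m^2-\|v\|_{2m-m'}^2\le2\|v\|_m^2.
\end{equation}

Let $q=p^e$ be the largest power of $p$ not exceeding $Y^{1/2}$. Then $q\ge Y^{1/4}$. Cover the multiples of $p$ in $[-Y,Y]$ by $O(Y/(pH))$ progressions $m=m_0+qh$, $1\le h\le H$, with $p\mid m_0$ and $|m_0|\le2Y$. Fix one, and let $S$ be the set of $h$ for which $m$ is special and has not been discarded. It suffices to show that $|S|\ll H\cL^{-5}$.

By \eqref{comparable}, the norms belonging to the $h\in S$ agree up to a factor $\sqrt2$. Denote one of them by $\|\cdot\|$ and its dual by $\|\cdot\|^*$. Put $b=\lfloor\cL/\cL_2^4\rfloor$, so that $H^b=X^{o(1)}$. We may assume $|S|\ge b$, and we fix $I\subset S$ with $|I|=b$.

\medskip
\emph{Step 2: Interpolating dual vectors.}
Let $\fa_h\subset\Q^n$ be the lattice $\varpi_p^k\cO$ for $m=m_0+qh$. Let $\fa_h^*$ be the lattice of row vectors taking integer values on it.

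By Hensel's lemma, the idempotents $e_0,e_1,e_*$ lift uniquely to $\Z_p[[t]][x]/(f_{m_0}+t)$. So the matrix of multiplication by $p^k\varpi_p^k=p^{2k}e_0+e_1+p^ke_*$ is a power series over $\Z_p$ in $t=qh$. Modulo $p^{2k}$ it is congruent to a matrix $E(h)$ over $\Z[h]$ of degree at most
\[
s=\lceil2k/e\rceil\ll1+R/\cL.
\]
Since $\fa_h$ contains $p^k\Z^n$ and agrees with $\Z^n$ away from $p$,
\begin{equation}\label{dual}
\fa_h^*=\{\xi\in p^{-k}\Z^n:\ p^k\xi E(h)\equiv0\pmod{p^{2k}}\}.
\end{equation}

Let $\mathcal E$ be the group of $\xi\in\Q[h]^n$ of degree less than $b$ with $\xi(h)\in\fa_h^*$ for all $h\in I$. By Lagrange interpolation, $\mathcal E\cong\bigoplus_{h\in I}\fa_h^*$. Let $\mathcal M\subset\mathcal E$ be the subgroup where $p^k\xi\in\Z[h]^n$ and $p^k\xi E\equiv0\pmod{p^{2k}}$ coefficientwise. By \eqref{dual}, every $\xi\in\mathcal M$ satisfies $\xi(h)\in\fa_h^*$ for \emph{all} $h\in S$.

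We claim that
\begin{equation}\label{index}
[\mathcal E:\mathcal M]\le H^{2nb^2}p^{2kns}.
\end{equation}
Among the polynomials of degree less than $b$ that take integer values on $I$, those with integer coefficients have index at most $H^{b^2}$, by Vandermonde's determinant. So $p^k\xi\in\Z[h]^n$ on a subgroup of index at most $H^{nb^2}$. On this subgroup, divide with remainder:
\[
p^k\xi E=\xi_1\prod_{h'\in I}(h-h')+\xi_2,\qquad\xi_1,\xi_2\in\Z[h]^n,\quad\deg\xi_1<s,\quad\deg\xi_2<b.
\]
By \eqref{dual}, $p^{-2k}\xi_2$ takes integer values on $I$. Requiring $\xi_2\equiv0\pmod{p^{2k}}$ therefore costs another factor of at most $H^{nb^2}$. Requiring $\xi_1\equiv0\pmod{p^{2k}}$ costs at most $p^{2kns}$. This proves \eqref{index}. With our choice of parameters,
\begin{equation}\label{small index}
\log[\mathcal E:\mathcal M]\ll b^2\log H+R+R^2/\cL=o(b\cL).
\end{equation}

\medskip
\emph{Step 3: Auxiliary equations.}
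For $h\in S$ let $u_h$ and $d_h$ be as in the definition of a special point. The lattice $\fa_h$ lies in $u_h\cO_K$, which is isometric to $\cO_K$ for $\|\cdot\|_m$. By (G2), every element of $\cO_K\setminus\Z$ has length at least $X^\delta$. So the second successive minimum of $\fa_h$ is $\gg X^\delta$. By Mahler's transference theorem \cite[Chapter VIII]{Cassels}, $\fa_h^*$ contains $n-1$ independent vectors of length $O(X^{-\delta})$. Hence $\mathcal E$ contains a set $\Xi$ of $(n-1)b$ independent elements whose values on $I$ all have length $O(X^{-\delta})$.

Call an element of $\mathcal M$ \emph{small} if it is a combination of $\Xi$ with integer coefficients of absolute value at most $X^{\delta/4}$. By \eqref{small index} and the pigeonhole principle, any $b$ elements of $\Xi$ have a nonzero small combination. The span of the small elements thus has codimension less than $b$ in the span of $\Xi$, and so has dimension greater than $(n-2)b$ over $\Q$. A space of polynomial vectors of degree less than $b$, of rank $r$ over $\Q(h)$, has dimension at most $rb$, since it projects injectively to some $r$ coordinates. So there are $n-1$ small elements that are independent over $\Q(h)$.

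If $\xi$ is small, Lagrange's formula gives
\[
\|\xi(h)\|^*\ll b^2H^bX^{\delta/4-\delta}=X^{-3\delta/4+o(1)}\qquad(1\le h\le H).
\]
For $h\in S$, the vector $d_hu_h\in\fa_h$ has length $O(X^{\delta/4})$. So the integer $\xi(h)\cdot d_hu_h$ has absolute value less than $1$, and therefore
\begin{equation}\label{vanish}
\xi(h)\cdot u_h=0\qquad(h\in S).
\end{equation}

Form the $(n-1)\times n$ matrix whose rows are $p^k\xi$, for our $n-1$ independent small elements $\xi$. Let $\theta\in\Z[h]^n$ be its vector of signed maximal minors. It is nonzero and has degree at most $nb$. The basis vectors $x^i$ have length $X^{O(1)}$, so Lagrange's formula also bounds the coefficients of each $p^k\xi$ by $p^kX^{O(1)}$. The coefficients of $\theta$ are thus at most $\exp(O(\cL^{3/2}))$.

Remove from $S$ the at most $nb$ points with $\theta(h)=0$; we may assume that some points remain. For each of them, \eqref{vanish} shows that $\theta(h)$ is a nonzero rational multiple of $u_h$. Consequently
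\begin{equation}\label{parametrized}
\theta(h)/\overline{\theta(h)}=u_h/\bar u_h=u_h^2\qquad(h\in S).
\end{equation}

\medskip
\emph{Step 4: Integrality.}
View $\theta$ as a nonzero element of $\Q[h][x]/(f_{m_0}+qh)=\Q[x]$. This ring is the integral closure of $\Q[h]$ in $\Q(x)$. Write
\[
N_{\Q(x)/\Q(h)}(t\bar\theta-\theta)=\sum_{j=0}^nG_j(h)t^j.
\]
The $G_j\in\Z[h]$ have degree $O(b)$ and coefficients at most $\exp(O(\cL^{3/2}))$. For $h\in S$ we have $G_n(h)\ne0$. By \eqref{parametrized}, the numbers $G_j(h)/G_n(h)$ are the coefficients of the characteristic polynomial of $u_h^2$. They lie in $\Z[1/p]$, because $u_h$ is a unit away from $p$.

Suppose every $G_j/G_n$ were a polynomial. Then $\theta/\bar\theta$ would be integral over $\Q[h]$, and so would lie in $\Q[x]$. Its product with its conjugate is $1$, so it would be $\pm1$. This would give $u_h^2=\pm1$, which is impossible since $\varpi_p^k\cO_K\ne\cO_K$.

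So some $G_j/G_n$ is not a polynomial. Cancel the greatest common divisor in $\Z[h]$. Let $\psi_1$ be the resulting numerator, and $\psi$ the primitive part of the denominator. Then $1\le\deg\psi\ll b$. By Gelfond's inequality for factors, both polynomials have coefficients at most $\exp(O(\cL^{3/2}))$. Their resultant is therefore a nonzero integer of size at most $\exp(O(\cL^{5/2}))$. For $h\in S$, every prime factor of $\psi(h)$ other than $p$ divides $\psi_1(h)$, and so divides the resultant. Lemma~\ref{units} now gives $|S|\ll H\cL^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{composite}]
As before, we may assume that $c$ is generic and $c_g\ge2$. Then $p=p(c_g)\le Y^{1/2}$. By Proposition~\ref{key}, the number of $c$ that are $(p,k)$-special for some $k\le R/\log p$ is
\[
\ll|\cB|R\cL^{-5}\sum_{p\le Y}\frac1p\ll|\cB|\cL^{-3}.
\]
They contribute $O(V\cL^{-3+\epsilon})$. Suppose that $c$ is not among them.

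Call a genus of lattices \emph{tame} if it is cyclic at every prime $\ell>z$. By Lemmas~\ref{local mass} and~\ref{densities}(ii), the other genera have total mass at most
\[
2^g\fS(c)\Big(1-\prod_{\ell\mid D(c),\ \ell>z}\frac{\nu_\ell^{\rm cyc}(c)}{\nu_\ell(c)}\Big)\ll\fS(c)\frac\cL z.
\]

Let $\Lambda$ belong to a tame genus $\cG$, and let $k=k_p(\cG)$. Then $\varpi_p^k\Lambda=u\Lambda$ for some $u\in T(\Q)$. Hence $\varpi_p^k\cO'=u\cO'$, where $\cO'=\{\alpha\in K:\alpha\Lambda\subset\Lambda\}$. The index $d=[\cO':\cO]$ has no prime factor above $z$, by tameness. It divides $D(c)$, because $d^2$ divides $\Disc f_c$, which divides $D(c)^2$. So (G4) gives $d\le z^{2g\cL_2}\le X^{\delta/4}$. Thus $c$ is $(p,k)$-special, and our assumption forces $k>R/\log p$.

Now \eqref{basic} gives
\[
N(c)\ll\sqrt{D(c)}\,\cL^\epsilon\left(\frac{\log p(c_g)}R+\frac\cL z\right).
\]
By \eqref{least prime}, the sum of this over $\cB$ is $O(V\cL^{-3/2+2\epsilon})$.
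\end{proof}

\section{Proof of Theorem~\ref{main}}

Part (i) is the sum of Theorems~\ref{prime}, \ref{off circle} and~\ref{composite}. For the other parts we evaluate the integral.

For (ii), let $\Omega$ be the set of real $c$ for which all coefficients of $\Delta_c$ lie in $[-X,X]$. It is convex and lies in a cube $[-CX,CX]^g$, so (i) applies with all $w_i=1$ and with $CX$ in place of $X$. Let $\Omega_\infty$ be the polytope where all coefficients of $\Delta_c-t^g$ lie in $[-1,1]$. It is a neighbourhood of $0$, and differs from $X^{-1}\Omega$ by a set of volume $O(1/X)$.

The polynomial $D$ has total degree $2g-1$, so $V\asymp X^{2g-1/2}$. Let $D_\infty$ be its homogeneous part of that degree. If $D_\infty(c)\ne0$, then as $s\to\infty$ one root of $F_{sc}$ is asymptotic to $sc_1$, and the others tend to the roots of $y^g-F_c(y)$, which are distinct and different from $1/4$. Let $\cU_\infty$ be the nonempty open cone where $c_1>0$ and $y^g-F_c(y)$ has $g-1$ distinct real roots greater than $1/4$.

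For bounded $c$ and $s\ge X$ we have $s^{1-2g}D(sc)=D_\infty(c)+O(1/X)$. So unless $D_\infty(c)\ll1/X$, the ray $\{sc:s\ge X\}$ avoids the boundary of $\cU$, and $Xc\in\cU$ exactly when $c\in\cU_\infty$. Hence
\[
\int_{\Omega\cap\cU}\sqrt D\,dc=X^{2g-1/2}\left(\int_{\Omega_\infty\cap\cU_\infty}\sqrt{D_\infty}\,dc+O(X^{-1/2})\right).
\]
This proves (ii), with
\begin{equation}\label{kappa}
\kappa_g=C_g\int_{\Omega_\infty\cap\cU_\infty}\sqrt{D_\infty(c)}\,dc>0.
\end{equation}

For (iii), take $w_i=i$ and $\Omega=\cB$, so that $\log Y=g\log X$. Replacing $c_i$ by $X^ic_i$ multiplies each $y_j$ by $X$, and turns $D$ into $X^{g^2}(4^gc_g\Disc F_c+O(1/X))$. Thus $V\asymp X^{g^2+g/2}$, and the same argument proves (iii) with
\begin{equation}\label{kappa prime}
\kappa_g'=\frac{2^gC_g}g\int\sqrt{c_g\Disc F_c}\,dc>0.
\end{equation}
Here the integral is over the $c\in[0,1]^g$ for which $F_c$ has $g$ distinct positive roots.\qed

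\begin{rem}
For $g=1$ we have $C_1=\frac2\pi\zeta(2)\prod_p\big(1-\frac1{p(p-1)}\big)=\frac\pi3C_{\rm Art}$. Hence $\kappa_1'=\frac43C_1=\frac{4\pi}9C_{\rm Art}$, in agreement with \cite{MX}.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{typical}]
The first statement follows from Theorems~\ref{off circle}--\ref{main} and Proposition~\ref{generic}. For the second, let $c\in\cU$ be generic with $c_g$ prime. The sign patterns are the $2^g$ classes over $\R$. By the proof of Proposition~\ref{mass}(ii), it suffices to show that the genera in each real class have the same total mass.

The integer $N_{K_0/\Q}(1-4y)=\prod_j(2x_j-1)^2$ is $1$ modulo $4$, and by (G1) it is not a square. So some odd prime $\ell$ divides it to an odd power. Scaling the alternating form by a nonsquare $\beta\in\Z_\ell^\times$ permutes the classes over $\Z_\ell$ and preserves their automorphism groups. It multiplies the product of the norm residue symbols above $\ell$ by the Hilbert symbol $(\beta,N_{K_0/\Q}(1-4y))_\ell=-1$. The two values of the product over all finite places thus carry equal mass, and each real class has total mass $\fS(c)/2$.
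\end{proof}

\end{document}
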